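\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\Bel}{\mathcal{B}el}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Rigid germs of covers and circle actions]{Rigid germs of covers, circle actions and rational Belyi pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kulikov described the fibres of the map $\beta$ which assigns a rational Belyi pair to a germ of a finite morphism of smooth surfaces branched in an $ADE$ curve. We give a short proof of this description. The circle action preserving the branch curve lifts to the cover. Hence the germ is weighted homogeneous, and a single formula recovers it from its Belyi pair and two weighted points.
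\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $F:(U,o')\to(V,o)$ be a germ of a finite morphism of smooth complex surfaces (a \emph{cover}, for short). Covers are \emph{equivalent} if they differ by coordinate changes in $U$ and $V$. For an $ADE$ type $T$, let $\mathcal R_T$ be the set of classes of covers whose branch curve has type $T$. Kulikov \cite{K1} proved that these covers are rigid and attached to each of them a rational Belyi pair $\beta(F)$, that is, a map $\PP\to\PP$ with at most three critical values. In \cite[Theorem 4]{K2} he described the sets $\mathcal R_T\cap\beta^{-1}(f)$. He also gave equations for the covers of type $\mathbf D_4$, and for those with $\beta(F)$ in the set $\Bel_2$ of maps with at most two critical values \cite[Theorems 1 and 2]{K2}. We deduce all three results from one normal form.

Every $ADE$ curve $B\subset V$ is, in suitable coordinates \cite{Ar}, a union $\bigcup_{y\in\Sigma}L_y$ of reduced members $L_y=\{\eta=y\}$ of a pencil $\eta=u^a/v^b$ with $\gcd(a,b)=1$. Here is the list, with $k\geq1$:
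$$
\begin{array}{l|l|l|l}
T&\text{equation of }B&(a,b)&\Sigma\\ \hline
\mathbf A_0&u&(1,1)&0\\
\mathbf A_1&uv&(1,1)&0,\infty\\
\mathbf A_{2k}&u^2-v^{2k+1}&(2,2k+1)&1\\
\mathbf A_{2k+1}&u(u-v^{k+1})&(1,k+1)&0,1\\
\mathbf D_{2k+2}&uv(u-v^k)&(1,k)&0,1,\infty\\
\mathbf D_{2k+3}&v(u^2-v^{2k+1})&(2,2k+1)&1,\infty\\
\mathbf E_6&u^3-v^4&(3,4)&1\\
\mathbf E_7&u(u^2-v^3)&(2,3)&0,1\\
\mathbf E_8&u^3-v^5&(3,5)&1
\end{array}
$$
We fix a row of the table and consider all covers unramified outside $B$. Coordinate changes in $V$ are required to preserve $B$, which is automatic when $B$ is the branch curve.

Call a function $\mu:\PP\to\mathbb N$ a \emph{weighting} if its support $\supp\mu=\{\mu>1\}$ has at most two points and its values at distinct points are coprime. Let $\nu$ be the weighting with $\nu(0)=a$, $\nu(\infty)=b$ and $\nu=1$ elsewhere. For a nonconstant map $f:\PP\to\PP$, let $e(x)$ be its ramification index at $x$. We say that $(f,\mu)$ is \emph{admissible} if for every $x$
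\begin{equation}\label{adm}
r(x):=\frac{\mu(x)e(x)}{\nu(f(x))}\in\mathbb N,\qquad\text{and}\quad r(x)=1\ \text{ if } f(x)\notin\Sigma .
\end{equation}
The critical values of $f$ then lie in $\{0,1,\infty\}$. Choose the coordinate $x=x_1/x_2$ so that $\supp\mu\subset\{0,\infty\}$, put $m_1=\mu(0)$, $m_2=\mu(\infty)$, and write $f=h_1/h_2$ with coprime forms $h_i(x_1,x_2)$ of degree $n=\deg f$. Define $F_{f,\mu}:(z,w)\mapsto(u,v)$ by
\begin{equation}\label{form}
u^a=h_1(z^{m_1},w^{m_2}),\qquad v^b=h_2(z^{m_1},w^{m_2}).
\end{equation}

\begin{thm}\label{normal}
{\rm(i)} If $(f,\mu)$ is admissible, then $F_{f,\mu}$ is a polynomial cover of degree $n^2m_1m_2/ab$, and $\beta(F_{f,\mu})=f$. Its branch curve is the union of the curves $L_{f(x)}\subset B$ with $r(x)>1$.

{\rm(ii)} Every cover unramified outside $B$ has this form in suitable coordinates on $U$.

{\rm(iii)} The covers $F_{f,\mu}$ and $F_{f',\mu'}$ are equivalent if and only if there are M\"obius maps $\alpha,\delta$ such that
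\begin{equation}\label{equiv}
f'\circ\alpha=\delta\circ f,\qquad \mu'\circ\alpha=\mu,\qquad \nu\circ\delta=\nu,\qquad\delta(\Sigma)=\Sigma .
\end{equation}
\end{thm}

Thus finding $\beta^{-1}(f)$ amounts to solving \eqref{adm} for $\mu$. This is done in Section \ref{general}, where Kulikov's general description appears as Theorem \ref{main}. Its two explicit cases are as follows; $B_f$ denotes the set of critical values of $f$.

\begin{thm}\label{D4}
Let $f=h_1/h_2$ have degree $n>1$, let $B_f\cup\{f(0),f(\infty)\}=\{0,1,\infty\}$, and let $\gcd(m_1,m_2)=1$. If $f\in\Bel_2$, suppose that $B_f=\{0,\infty\}$, $f(0)=1$ and $m_1>1$. Then the cover
$$u=h_1(z^{m_1},w^{m_2}),\qquad v=h_2(z^{m_1},w^{m_2})$$
lies in $\mathcal R_{\mathbf D_4}\cap\beta^{-1}(f)$. Every element of $\mathcal R_{\mathbf D_4}$ arises in this way.
\end{thm}

\begin{thm}\label{two}
The covers $F\in\mathcal R_T$ for which $\beta(F)$ lies in $\Bel_2$ and has degree $n$ are, up to equivalence, exactly the following:
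{\small
$$
\begin{array}{l|l|l|l}
T&u&v&\text{conditions}\\ \hline
\mathbf A_0&z^{m_1}&w&n=1,\ m_1>1\\
\mathbf A_1&z^{nm_1}&w^{nm_2}&nm_1,\,nm_2>1\\ \hline
\mathbf A_{2k+1}&(z^{m_1}+w^{m_2})^n&z&nm_1=k+1\\
&z^{nm_1}&z^{m_1}+w^{m_2}&n=k+1\\
&(z^{m_1}-\omega w^{m_2})^n&z^{m_1}-w^{m_2}&n=k+1\\ \hline
\mathbf D_{2k+2}&(z^{k_2m_1}+w^{m_2})^n&z^{n_1m_1}&n/k=n_1/k_2,\ n_1m_1>1,\\
&&&\gcd(n_1m_2,k_2)=1\\
&z^{nm_1}&(z^{m_1}+w^{m_2})^{n_1}&n=n_1k,\ n_1>1\\
&(z^{m_1}-\omega w^{m_2})^n&(z^{m_1}-w^{m_2})^{n_1}&n=n_1k,\ n_1>1\\ \hline
\mathbf D_{2k+3}&z^{(2k+1)m_1}+w^{m_2}&z^{2m_1}&n=2,\ \gcd(2k+1,m_2)=1\\
\mathbf E_7&z^{3m_1}&z^{2m_1}+w^{m_2}&n=3,\ m_2\text{ odd}
\end{array}
$$}%
Here $\gcd(m_1,m_2)=1$ and $\omega^n=1\neq\omega$, and from the third row on $n,m_2>1$. In particular, the types $\mathbf A_{2k}$ $(k\geq 1)$, $\mathbf E_6$ and $\mathbf E_8$ do not occur.
\end{thm}

Theorems \ref{D4} and \ref{two} are proved in Sections \ref{secD4} and \ref{sectwo}. A few side conditions in the arXiv text of \cite{K2} need correction; see Remarks \ref{reading} and \ref{missing}.

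The proofs in \cite{K2} use presentations of local fundamental groups and Hirzebruch--Jung chains. The closest later work is Orevkov's \cite{Or}. He treats a class of covers branched in the irreducible curve $u^a=v^b$, with irreducible ramification curve. For these he obtains formulas of the shape \eqref{form} and the corresponding numerical conditions, using determinants of resolution graphs. Our proof of Theorem \ref{normal} uses none of these tools and has no cases. Its starting point has a classical topological counterpart: a cover of $S^3$ branched over a torus link inherits a Seifert fibration (compare \cite{GH}), and a Seifert fibration of $S^3$ has at most two exceptional fibres, of coprime orders \cite{Se}. The averaging argument in Lemma \ref{circle} is H.~Cartan's \cite{Ca}.

\section{Preliminary results}

\subsection{The map $\beta$}
Let $\sigma:\widetilde V\to V$ be the minimal normal crossing resolution of $B$ (one blowup for $\mathbf A_0$ and $\mathbf A_1$), and let $E$ be its last exceptional curve. In each row of the table, $\sigma$ is the sequence of toric blowups given by Euclid's algorithm for $(a,b)$. So the order of vanishing along $E$ is the weighted order in which $u,v$ have weights $b,a$. The map $\eta:\widetilde V\to\PP$ is holomorphic, identifies $E$ with $\PP$, and sends the other exceptional curves to $0$ or $\infty$.

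For a cover $F$ unramified outside $B$, let $\widetilde F:\widetilde U\to\widetilde V$ be its normalized pullback by $\sigma$. Then $\beta(F)$ is the map to $E$ from the normalization of $C=\widetilde F^{-1}(E)$.

\subsection{Lifting the circle action}

\begin{lem}\label{circle}
Let $F=(P,Q)$ be a cover unramified outside $B$. There are coordinates $z,w$ on $U$, with coprime positive weights, in which $P^a$ and $Q^b$ are weighted homogeneous polynomials of the same degree.
\end{lem}

\begin{proof}
Take a proper representative $F:U\to V$, where $V$ is a ball, $U$ is a bounded domain in $\C^2$ and $F^{-1}(o)=\{o'\}=\{0\}$. The flow $\varphi_s(u,v)=(e^{ibs}u,e^{ias}v)$, $s\in\mathbb R$, preserves $V\setminus B$. It therefore lifts to a flow $\psi_s$ of biholomorphisms of the finite unramified cover $U\setminus F^{-1}(B)$. As $\psi_{2\pi}$ is a deck transformation, $\psi_{2\pi N}=\mathrm{id}$ for some $N\geq1$.

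By Riemann's extension theorem each $\psi_s$ extends holomorphically to $U$. Since $F$ is proper and $F\circ\psi_s=\varphi_s\circ F$, the extension maps $U$ to $U$ and fixes $0$. It is continuous in $s$ by Montel's theorem. Let $A_s$ be its differential at $0$. The map
$$\Phi=\frac1{2\pi N}\int_0^{2\pi N}A_s^{-1}\circ\psi_s\,ds$$
is tangent to the identity and satisfies $\Phi\circ\psi_s=A_s\circ\Phi$. Diagonalizing the $A_s$, we get coordinates in which $\psi_s(z,w)=(t^pz,t^qw)$, where $t=e^{is/N}$ and $p,q\in\mathbb Z$.

For the weights $p,q$, all monomials of $P$ have degree $Nb$ and all monomials of $Q$ have degree $Na$. Since $F$ is finite, pure powers of $z$ and of $w$ occur among these monomials. Hence $p,q>0$, and $P,Q$ are polynomials. It remains to divide the weights by $\gcd(p,q)$.
\end{proof}

\subsection{The covers $F_{f,\mu}$}
Put $\vartheta_{m_1,m_2}(z,w)=(z^{m_1},w^{m_2})$ and $h=(h_1,h_2)$. Then \eqref{form} reads
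$$\vartheta_{a,b}\circ F=h\circ\vartheta_{m_1,m_2}.$$
It implies $\eta\circ F=f\circ\xi$, where $\xi=z^{m_1}/w^{m_2}$. Let $\Lambda_x$ be the reduced curve $\{\xi=x\}$. If $\gcd(m_1,m_2)=1$, the $\Lambda_x$ are the closures of the one-dimensional orbits of the $\C^*$-action $(t^{m_2}z,t^{m_1}w)$, and the stabilizer of a nonzero point of $\Lambda_x$ has order $\mu(x)$.

\begin{lem}\label{root}
Let $a,b,m_1,m_2$ be any positive integers, and let $\nu,\mu$ be the corresponding functions supported in $\{0,\infty\}$.

{\rm(i)} Equations \eqref{form} have a polynomial solution $F$ if and only if all $r(x)$ are integers. The solution is unique up to multiplying its components by roots of unity, and it is a finite map of degree $n^2m_1m_2/ab$.

{\rm(ii)} If $\gcd(a,b)=\gcd(m_1,m_2)=1$, the branch curve of $F$ is the union of the $L_{f(x)}$ with $r(x)>1$.
\end{lem}

\begin{proof}
Let $\lambda_x$ be a linear form vanishing at $x\in\PP$. The divisor of $\lambda_x\circ\vartheta_{m_1,m_2}$ is $\mu(x)\Lambda_x$. So the divisor of $\lambda_y\circ h\circ\vartheta_{m_1,m_2}$ is
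\begin{equation}\label{div}
\sum_{f(x)=y}\mu(x)e(x)\Lambda_x .
\end{equation}
Taking $y=0,\infty$, we see that the roots required in \eqref{form} exist exactly when all $r(x)$ are integers. The map $h\circ\vartheta_{m_1,m_2}$ is finite of degree $n^2m_1m_2$, and (i) follows.

The divisor \eqref{div} also equals $\nu(y)F^*L_y$, so the ramification index of $F$ along $\Lambda_x$ is $r(x)$. The Jacobian of $F$ is weighted homogeneous, so it vanishes only on curves $\Lambda_x$. This gives (ii).
\end{proof}

\begin{lem}\label{beta}
If $(f,\mu)$ is admissible, then $\beta(F_{f,\mu})=f$.
\end{lem}

\begin{proof}
Near a point $y\neq0,1,\infty$ of $E$, take coordinates $(s,\eta)$ on $\widetilde V$ with $E=\{s=0\}$. Here $\widetilde F$ is branched at most in $E$. So the preimage of a small bidisc is a disjoint union of bidiscs, on which $\widetilde F$ has the form $(s',\eta)\mapsto(s'^j,\eta)$. On each of them $\xi$ is a holomorphic branch of $f^{-1}(\eta)$. Each meets exactly one branch of the germ $F^{-1}(L_y)=\bigcup_{f(x)=y}\Lambda_x$, along the disc $\eta=y$, and different bidiscs give different branches. Thus $\xi$ maps the fibre of $C$ over $y$ bijectively onto $f^{-1}(y)$. Hence $\xi:C\to\PP$ is birational, and it transforms $\widetilde F|_C$ into $f$.
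\end{proof}

\begin{lem}\label{unique}
The covers $F=F_{f,\mu}$ and $F'=F_{f',\mu'}$ are equivalent if and only if \eqref{equiv} holds for some $\alpha,\delta$. Given such $\alpha,\delta$, there is an equivalence taking each $\Lambda_x$ to $\Lambda'_{\alpha(x)}$.
\end{lem}

\begin{proof}
Assume \eqref{equiv}, and represent $\alpha,\delta$ by matrices $A,D$ with $h'\circ A=D\circ h$. Lemma \ref{root}(i) with $n=1$ gives finite maps $g_U,g_V$ of degree one, hence isomorphisms, such that
$$\vartheta_{m'_1,m'_2}\circ g_U=A\circ\vartheta_{m_1,m_2},\qquad \vartheta_{a,b}\circ g_V=D\circ\vartheta_{a,b}.$$
They send $\Lambda_x$ to $\Lambda'_{\alpha(x)}$ and $L_y$ to $L_{\delta(y)}$. The maps $F'\circ g_U$ and $g_V\circ F$ agree after composition with $\vartheta_{a,b}$. So they become equal when the components of $g_V$ are multiplied by suitable roots of unity.

Conversely, let $F'\circ g_U=g_V\circ F$ for germs of isomorphisms with $g_V(B)=B$. Replace the three $\C^*$-actions by powers of them so that $F$ and $F'$ are equivariant. The map $g_V$ lifts to $\widetilde V$ and preserves $E$, so it preserves the weighted order. Therefore $t^{-1}g_Vt$ converges as $t\to0$. We have
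$$F'\circ(t^{-1}g_Ut)=(t^{-1}g_Vt)\circ F,$$
and $F'$ is proper. So $t^{-1}g_Ut$ is locally bounded as $t\to0$, and being holomorphic in $t$, it converges too. The same holds for the inverse maps. The limits form an equivariant equivalence preserving $B$. Such an equivalence permutes orbits and preserves stabilizers, so it induces maps $\alpha,\delta$ satisfying \eqref{equiv}.
\end{proof}

In particular, $F_{f,\mu}$ and its curves $\Lambda_x$ do not depend, up to equivalence, on the choices made in \eqref{form}.

\section{The fibres of $\beta$: general case}\label{general}

\subsection{Proof of Theorem \ref{normal}}
Parts (i) and (iii) are Lemmas \ref{root}--\ref{unique}. For (ii), take the coordinates of Lemma \ref{circle} and denote the weights of $z,w$ by $m_2,m_1$. In the monomials $z^iw^j$ of a given degree, the residues of $i$ modulo $m_1$ and of $j$ modulo $m_2$ are constant. For the common degree of $P^a$ and $Q^b$ both residues vanish, because neither $z$ nor $w$ divides both polynomials. Hence
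$$P^a=h_1(z^{m_1},w^{m_2}),\qquad Q^b=h_2(z^{m_1},w^{m_2})$$
with forms $h_1,h_2$ of the same degree. They are coprime since $F$ is finite, and \eqref{adm} holds by Lemma \ref{root}. \qed

\subsection{Necessary conditions}
Fix a map $f$ of degree $n$ with $B_f\subset\{0,1,\infty\}$. As in \cite{K2}, we are fixing an arrangement of the critical values of a Belyi pair. There are at most six arrangements, and the fibre over the unarranged pair is the union of the corresponding sets. Let $\mathcal C_T(f)$ be the set of classes of covers $F$ unramified outside $B$ with $\beta(F)=f$. Then $\mathcal R_T\cap\beta^{-1}(f)$ consists of those members of $\mathcal C_T(f)$ whose branch curve is all of $B$. Put
$$d(x)=\frac{\nu(f(x))}{\gcd\bigl(\nu(f(x)),e(x)\bigr)}.$$

\begin{df}
The map $f$ has \emph{type} $T$ if $e(x)$ divides $\nu(f(x))$ whenever $f(x)\notin\Sigma$, and $\supp d$ has at most two points.
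\end{df}

The numbers $e(x)$ are the cycle lengths of the monodromy of $f$. Substituting the rows of the table, one gets the case-by-case definition of \cite[\S2.2]{K2}.

Condition \eqref{adm} says that $d$ divides $\mu$ everywhere, and that $e(x)\mid\nu(f(x))$ and $\mu(x)=d(x)$ when $f(x)\notin\Sigma$. A divisor of a weighting is a weighting. So Theorem \ref{normal} gives the following.

\begin{lem}\label{solve}
The set $\mathcal C_T(f)$ is nonempty if and only if $f$ has type $T$ and $d$ is a weighting. It then consists of the covers $F_{f,ld}$, where $l:\PP\to\mathbb N$ is supported in $f^{-1}(\Sigma)$ and $ld$ is a weighting. \qed
\end{lem}

This already describes the fibre. The rest of the section translates it into the terms of \cite{K2}.

Let $f$ have type $T$. Let $(W,o_1)\to(V,o)$ be the normal cover obtained by pulling back $f$ by $\eta$, so that its fibre over a general point is $f^{-1}(\eta(u,v))$. This is the cover $H_2$ of \cite{K2}: a loop around $E$ acts trivially, and loops in $E$ act by the monodromy of $f$. Let $\widetilde W$ be its normalized pullback by $\sigma$, and $C_W\subset\widetilde W$ the curve over $E$. Resolve $\widetilde W$ and contract $(-1)$-curves other than $C_W$ as long as possible. This gives a resolution $\overline W\to W$. The \emph{second condition} of \cite{K2} requires that the exceptional curves of $\overline W$ form a chain, and that a loop $\gamma$ around $C_W$ generate $\pi_1(W\setminus o_1)$.

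Choose the coordinate $x$ so that $\supp d\subset\{0,\infty\}$, and put $d_1=d(0)$, $d_2=d(\infty)$. Let $F_{\min}=(P,Q)$ be the solution of \eqref{form} with $m_i=d_i$. It exists by Lemma \ref{root}(i), even if $d_1$ and $d_2$ are not coprime.

\begin{lem}\label{second}
The map $F_{\min}$ factors through $W$ and induces the universal cover of $W\setminus o_1$. The order of $\pi_1(W\setminus o_1)$ is $m_0=nd_1d_2/ab$. The second condition holds if and only if $\gcd(d_1,d_2)=1$.
\end{lem}

\begin{proof}
The diagonal group $K=\{(t_1,t_2)\in(\C^*)^2: t_1^{d_1}=t_2^{d_2}\}$ has $\gcd(d_1,d_2)$ components, and its identity component $K^0$ is isomorphic to $\C^*$. An element of $K$ multiplies both $P^a$ and $Q^b$ by $t_1^{nd_1}$. So it multiplies $P$ by $\chi^b$ and $Q$ by $\chi^a$, where $\chi$ is a character of $K$ with $\chi(K^0)=\C^*$. Thus $G=\ker\chi$ is finite and $K=GK^0$.

For general $x$, the group $K$ acts simply transitively on $\Lambda_x\setminus0$, and $\C^*$ acts simply transitively on $L_{f(x)}\setminus0$. Hence $\xi$ identifies the $G$-orbits in a general fibre $F_{\min}^{-1}(u,v)$ with the points of $f^{-1}(\eta(u,v))$. By normality, $W$ is the germ of $\C^2/G$, and $|G|=\deg F_{\min}/n=nd_1d_2/ab$.

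The group $G$ acts freely outside the origin. Indeed, let $(t_1,1)\in G$, so that $t_1^{d_1}=1$. If $d_1>1$, then $f(0)\in\{0,\infty\}$. So one of the $G$-invariant polynomials $P,Q$ vanishes along $z=0$ to order exactly $\rho=e(0)/\gcd(\nu(f(0)),e(0))$, and $t_1^\rho=1$. As $\rho$ is prime to $d_1$, we get $t_1=1$. The other axis is treated in the same way. Therefore $\pi_1(W\setminus o_1)=G$.

The loop $\gamma$ is $s\mapsto(\varphi_s(u,v),x)$, $0\leq s\leq2\pi$, for a general point of $W$. To lift it to $\C^2$ is to lift the unit circle through $\chi:K^0\to\C^*$. So $\gamma$ generates $G\cap K^0$, and $G/\langle\gamma\rangle\simeq K/K^0$ has order $\gcd(d_1,d_2)$.

Finally, the chain requirement always holds. The surface $\C^2/G$ is toric and $\xi$ is a monomial, so the normalized graph $W'$ of $\xi$ over $W$ is toric. On $\widetilde W$ the map $\xi$ is holomorphic, because $f\circ\xi=\eta$ is. It is constant on all exceptional curves except $C_W$. So $\widetilde W\to W'$ contracts exactly those other curves, and $\overline W$ is the minimal resolution of $W'$. This resolution is toric \cite[\S2.6]{Fu}, so its curves over $o_1$ form a chain.
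\end{proof}

\subsection{Sufficient conditions}
Suppose that $f$ has type $T$ and $\gcd(d_1,d_2)=1$. By Lemma \ref{second}, $F_{\min}=F_{f,d}$ is the \emph{minimal cover} of \cite{K2}. Let $S_1$ be the set of smooth components of $F_{\min}^{-1}(B)$, and $S_2$ the set of ordered transversal pairs of them. For $R\in S_1$, let $c(R)$ be the order of an equation of $R$ along $C$. Equivalently, a loop around $C$ is the $c(R)$-th power of a loop around $R$ in $\pi_1(U\setminus R)$.

The self-equivalences of $F_{\min}$, that is, the lifts of automorphisms of $(V,B)$, act on $S_1$ and $S_2$. They preserve $C$, and hence the numbers $c(R)$. Let $orb_j$ be the number of orbits in $S_j$.

To $R_1\in S_1$, and to $(R_1,R_2)\in S_2$, we attach an infinite \emph{series} of covers $F_{\min}\circ\vartheta_{l_1,l_2}$. Here coordinates are chosen so that $R_1=\{z=0\}$ and, for a pair, $R_2=\{w=0\}$. The exponents satisfy, respectively,
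\begin{gather}
l_1>l_2=1,\qquad\gcd(l_1,c(R_1))=1;\label{s1}\\
l_1>l_2>1,\qquad\gcd(l_1,l_2)=\gcd(l_1,c(R_1))=\gcd(l_2,c(R_2))=1.\label{s2}
\end{gather}
The choice of coordinates does not matter, since units have roots of all orders.

\begin{thm}\label{main}
{\rm(i)} The set $\mathcal C_T(f)$ is nonempty if and only if $f$ has type $T$ and satisfies the second condition.

{\rm(ii)} In that case it consists, without repetitions, of the cover $F_{\min}$ of degree $nm_0$ and of $orb_1+orb_2$ infinite series of covers $F_{\min}\circ\vartheta_{l_1,l_2}$ of degrees $nm_0l_1l_2$, one series for each orbit.

{\rm(iii)} Such a cover lies in $\mathcal R_T$ if and only if each component of $B$ over which $F_{\min}$ is unramified is the image of a curve $R_i$ with $l_i>1$. If $n>1$ and $\mathcal C_T(f)\neq\emptyset$, then $\mathcal R_T\cap\beta^{-1}(f)\neq\emptyset$.
\end{thm}

\begin{proof}
(i) This follows from Lemmas \ref{solve} and \ref{second}.

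(ii) The components of $F_{\min}^{-1}(B)$ are the curves $\Lambda_x$ with $f(x)\in\Sigma$. Apart from the axes, they have equations $z^{d_1}=xw^{d_2}$. If $d_1,d_2>1$, only the axes are smooth. If $d_1=1<d_2$, all $\Lambda_x$ are smooth, and those with $x\neq\infty$ are tangent to each other. If $d_1=d_2=1$, they are lines. Hence $\Lambda_x$ is smooth exactly when $\{x\}\cup\supp d$ has at most two points, and $\Lambda_x,\Lambda_{x'}$ are smooth and transversal exactly when $x\neq x'$ and $\supp d\subset\{x,x'\}$.

So the elements of $S_1$ and $S_2$ are just those components, and pairs of components, that become $\Lambda_0$, respectively $(\Lambda_0,\Lambda_\infty)$, for some coordinate with $\supp d\subset\{0,\infty\}$. Take such a coordinate. A general $\Lambda_x$ is parametrized by $(t^{d_2}z_0,t^{d_1}w_0)$, and it is transversal to $C$ by the proof of Lemma \ref{beta}. Thus $c(\Lambda_0)=d_2$ and $c(\Lambda_\infty)=d_1$. The coprimality conditions in \eqref{s1} and \eqref{s2} therefore say that $\gcd(l_1d_1,l_2d_2)=1$. Moreover $F_{\min}\circ\vartheta_{l_1,l_2}$ solves \eqref{form} with $m_i=l_id_i$. So the members of the series are exactly the covers $F_{f,ld}$ of Lemma \ref{solve} with $l\not\equiv1$.

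Elements of one orbit give equivalent covers. Conversely, let $F_{f,ld}$ and $F_{f,l'd}$ be equivalent, and take $\alpha,\delta$ as in \eqref{equiv}. From $f\circ\alpha=\delta\circ f$ and $\nu\circ\delta=\nu$ we get $d\circ\alpha=d$, and hence $l'\circ\alpha=l$. By Lemma \ref{unique}, some self-equivalence of $F_{\min}$ takes each $\Lambda_x$ to $\Lambda_{\alpha(x)}$. So the two covers have the same exponents and come from the same orbit.

(iii) The first claim follows from Theorem \ref{normal}(i). For the second, call $y\in\Sigma$ \emph{idle} if $F_{\min}$ is unramified over $L_y$, that is, if $e(x)\mid\nu(y)$ for all $x\in f^{-1}(y)$. It suffices to find a set $X\supset\supp d$ of at most two points such that $f(X)$ contains all idle values. We can then multiply $d$ by distinct large primes at the points of $X\cap f^{-1}(\Sigma)$. We shall use the fact that $d$ takes no value greater than $1$ twice.

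Suppose that $f$ has three critical values. An idle value $y$ then has $\nu(y)>1$. By the table there is at most one such $y$ in $\Sigma$, and if there is one, then $\nu\leq3$ at the other point of $\{0,\infty\}$. So at most one point of $\supp d$ lies outside $f^{-1}(y)$, and $X$ exists.

Suppose that $f$ has two critical values. Each of them has a single preimage. The remaining point $y_0$ of $\{0,1,\infty\}$ has $n>1$ preimages, all with $d=\nu(y_0)$, so $\nu(y_0)=1$. It is enough to find a critical value $y$ which is not idle and whose preimage has $d=1$. Indeed, $X$ can then be formed by a point over $y_0$ and the point over the other critical value. Any critical value with $\nu(y)=1$ will do. If there is none, then $a,b>1$ and $B_f=\{0,\infty\}$. Now $n\mid\nu(y)$ for $y\in B_f\setminus\Sigma$, and $\gcd(a,b)=1$, so $B_f$ meets $\Sigma$. Thus $T$ is $\mathbf D_{2k+3}$ or $\mathbf E_7$. For the critical value $y\notin\Sigma$ the number $\nu(y)$ is prime, so it equals $n$, and this $y$ will do.
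\end{proof}

\begin{rem}\label{reading}
Theorem 4 of \cite{K2} does not distinguish between $\mathcal C_T(f)$ and $\mathcal R_T\cap\beta^{-1}(f)$, but the distinction is needed. For $T=\mathbf D_4$ and $f=x^n$, the minimal cover $(z^n,w^n)$ is not in $\mathcal R_{\mathbf D_4}$. For $T=\mathbf A_2$ and $f=x$ both conditions hold, yet $\mathcal C_T(f)$ contains only the identity. The case $n=1$ is settled by Theorem \ref{two}.

The coprimality in \eqref{s2} is equivalent to $\gcd(l_1l_2,\,l_1c(R_2)+l_2c(R_1))=1$. In the definition of $M_{j_1,j_2}$ in \cite{K2} the two coefficients are interchanged.

In \cite{K2} one also requires that $R\in S_1$ have a chain as its total transform on the minimal resolution of the normalized pullback of $\overline W$ to $U$. This is automatic, since in the coordinates above that surface is toric and $R$ is an axis.
\end{rem}

\section{Proof of Theorem \ref{D4}}\label{secD4}

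Here $a=b=1$ and $\Sigma=\{0,1,\infty\}$. By Theorem \ref{normal}, the set $\mathcal R_{\mathbf D_4}$ consists of the covers $F_{f,\mu}$ with
$$B_f\cup f(\supp\mu)=\{0,1,\infty\},$$
and $\beta(F_{f,\mu})=f$. The hypotheses of Theorem \ref{D4} imply this equality. Conversely, the equality forces $n>1$, since $\supp\mu$ has at most two points. Complete $\supp\mu$ to a pair of points of $f^{-1}(\Sigma)$ and move them to $0,\infty$. If $f\in\Bel_2$, use Theorem \ref{normal}(iii) to arrange $B_f=\{0,\infty\}$. Some point of $\supp\mu$ then lies over $1$, and we take it to be $0$. \qed

\section{Proof of Theorem \ref{two}}\label{sectwo}

By Theorem \ref{normal}, we must list the admissible pairs $(f,\mu)$ with $f\in\Bel_2$ such that $r>1$ somewhere over each point of $\Sigma$.

\subsection{Cases $\mathbf A_0$ and $\mathbf A_1$}
The requirement is $B_f\cup f(\supp\mu)=\Sigma$. So we may take $f=x^n$ and $\supp\mu\subset\Sigma$, with $n=1$ for $\mathbf A_0$. This gives the first two rows.

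\subsection{Reduction of the other cases}
For the other types, each $y\in\{0,1,\infty\}$ lies in $\Sigma$ or has $\nu(y)>1$. If $y\notin B_f$, then $\mu=r\,\nu(y)$ on $f^{-1}(y)$, so this fibre meets $\supp\mu$. This cannot happen for three values, so $n>1$.

At the $n$ points over the noncritical value $y_0\in\{0,1,\infty\}$, the weighting $\mu$ is divisible by $\nu(y_0)$. Hence $\nu(y_0)=1$. By Theorem \ref{normal}(iii) we may assume that $y_0=1$. Indeed, if $y_0=0$, then $a=1$ and we use $\delta(y)=1-y$. If $y_0=\infty$, then $T=\mathbf D_4$ and all permutations of $\Sigma$ are allowed.

Thus we may take $f=x^n$ and $m_2:=\mu(1)>1$. Then $\supp\mu\subset\{1,x_*\}$, where $x_*$ is $\infty$, $0$, or an $n$-th root of unity $\omega\neq1$. Move $x_*$ to $0$ and $1$ to $\infty$, and put $Z=z^{\mu(x_*)}$, $Y=w^{m_2}$. Formula \eqref{form} becomes
\begin{equation}\label{three}
(u^a,v^b)=
\begin{cases}
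\bigl((Z+Y)^n,\ Z^n\bigr)&\text{if }x_*=\infty,\\
\bigl(Z^n,\ (Z+Y)^n\bigr)&\text{if }x_*=0,\\
\bigl((Z-\omega Y)^n,\ (Z-Y)^n\bigr)&\text{if }x_*=\omega.
\end{cases}
\end{equation}
We keep using the coordinate in which $f=x^n$. Apart from $\gcd(\mu(x_*),m_2)=1$, the only remaining conditions concern
$$r(0)=n\mu(0)/a,\qquad r(\infty)=n\mu(\infty)/b.$$
These must be integers, greater than $1$ exactly when the corresponding point lies in $\Sigma$.

\subsection{Cases $\mathbf A_{2k}$, $\mathbf E_6$ and $\mathbf E_8$}
Here $r(0)=r(\infty)=1$. So $n$ divides both $a$ and $b$, which is impossible.

\subsection{Case $\mathbf A_{2k+1}$}
The only condition is $n\mu(\infty)=k+1$. With $m_1=\mu(x_*)$, the three lines of \eqref{three} give the three rows of the theorem.

\subsection{Case $\mathbf D_{2k+2}$}
Write $n/k=n_1/k_2$ in lowest terms. The condition is that $n_1\mu(\infty)/k_2$ be an integer greater than $1$. For $x_*=\infty$ this means $\mu(\infty)=k_2m_1$ with $n_1m_1>1$. Otherwise it means $k_2=1$ and $n_1>1$. Again \eqref{three} gives the three rows.

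\subsection{Cases $\mathbf D_{2k+3}$ and $\mathbf E_7$}
For $\mathbf D_{2k+3}$ we have $n\mu(0)=2$. So $n=2$, $x_*=\infty$ and $\mu(\infty)=(2k+1)m_1$, and then $r(\infty)=2m_1>1$. For $\mathbf E_7$ we have $n\mu(\infty)=3$. So $n=3$, $x_*=0$ and $\mu(0)=2m_1$, and then $r(0)=3m_1>1$. This gives the last two rows. \qed

\begin{rem}\label{missing}
If $\mu(x_*)=1$, the three lines of \eqref{three} define equivalent covers. Allowing for this and for linear coordinate changes, the families above are those of \cite[Theorem 2]{K2}, now with exact ranges of the parameters. One range is larger than the printed one: the condition $\gcd(nm_2,k_2)=1$ in the first $\mathbf D_{2k+2}$ family there should read $\gcd(n_1m_2,k_2)=1$. For example, the cover $u=(z^4+w^3)^2$, $v=z^2$ has branch curve $uv(u-v^4)=0$ and $n=k_2=2$.
\end{rem}

\end{document}
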